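\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\del}{del}
\DeclareMathOperator{\cost}{cost}

\title{Editing noisy leaf powers and other graphs\\ to bounded rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-leaf power records which leaves of a tree are at distance at most $k$. These graphs can be recognized in polynomial time for constant $k$, but one wrong adjacency can leave the recognition algorithm with no tree to return. We show how to find a tree-structured model in the presence of any number of adversarial errors. The result applies to every class of bounded rank-width, or equivalently of bounded clique-width.

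Suppose that an $n$-vertex graph $G$ is within $t$ edge insertions and deletions of an unknown graph of rank-width at most $w$. We give a randomized algorithm that runs in time $n^{O(w)}$ and finds a graph of rank-width at most $4w$, with its decomposition, within $O(w^7\log^{5/2}n)\cdot t$ edits of $G$. This is an error-tolerant version of the approximation theorem of Oum and Seymour. For $w=1$ we avoid the loss in width, and obtain a polynomial-time $O(\log^{5/2}n)$-approximation for editing to a distance-hereditary graph.
\end{abstract}

\section{Introduction}

A phylogeny often has to be inferred from rough comparisons between species. In the model of Nishimura, Ragde and Thilikos~\cite{NRT}, the data form a graph $G$ whose edges join the similar pairs. The graph is a \emph{$k$-leaf power} if its vertices are the leaves of a tree in which the similar pairs are exactly those at distance at most $k$. Lafond~\cite{Lafond} proved that such a tree can be searched for in polynomial time whenever $k$ is fixed.

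Comparisons between species contain mistakes, however, and then the tree will usually not exist. The task becomes to find a tree-structured model that contradicts few of the comparisons. An exact recognition algorithm gives little help with this when the mistakes are numerous.

The same difficulty arises for a much larger family of graphs. A graph has \emph{rank-width} at most $w$ if its vertices are the leaves of a tree of maximum degree $3$ in which each edge defines a cut whose adjacency matrix has rank at most $w$. Every $k$-leaf power has rank-width at most $k$. Cographs, distance-hereditary graphs and graphs of bounded treewidth also have bounded rank-width. Many hard problems become easy once such a tree is known~\cite{CMR,Wanke}. But the width is sensitive to noise: a cubic expander with $t$ edges is only $t$ edits away from an edgeless graph, and has rank-width $\Omega(t)$.

We therefore ask the following question. If $G$ is within $t$ edits of a graph of small rank-width, can we efficiently find a graph of small rank-width that is not much farther from $G$? We show that we can, for all values of $t$.

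\subsection{Related work}

Recognizing $k$-leaf powers is NP-complete when $k$ is part of the input, and so is recognizing pairwise compatibility graphs, in which adjacency means that the distance lies in a given interval~\cite{DLN}. On the error-tolerant side, editing to a $2$-leaf power is correlation clustering, which has constant-factor approximations~\cite{BBC,ACN}. Dom, Guo, H\"uffner and Niedermeier~\cite{DGHN3,DGHN4} showed that editing to a $3$-leaf power or a $4$-leaf power is fixed-parameter tractable in the number of edits. When numerical distances between all pairs are available, a tree metric can be fitted with total error within a constant factor of the optimum~\cite{CDKPT}.

Rank-width was introduced by Oum and Seymour~\cite{OS}, who showed that it is bounded on exactly the same classes as clique-width. For fixed $w$, their algorithm finds a decomposition of width at most $3w+1$ of any graph of rank-width at most $w$. Optimal decompositions can now be found in almost-linear time~\cite{KS}. These algorithms need the input itself to have small width. The graphs of rank-width at most $1$ are the distance-hereditary graphs~\cite{Oum}, and rank-width over other finite fields is studied in~\cite{KR}.

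The closest predecessor of our work concerns treewidth. Bansal, Reichman and Umboh~\cite{BRU} showed that if $t$ edge deletions reduce the treewidth to $w$, then one can find $O(t\log n\log\log n)$ deletions that reduce it to $O(w\log w)$. For fixed $w$, deletion to treewidth $w$ even has constant-factor approximations~\cite{FLMS,GLLMW,Wlo}. Demaine et al.~\cite{DGK} developed a general framework for transferring algorithms to graphs near a tractable class. Methods based on treewidth return graphs with $O(wn)$ edges, so they cannot describe a graph with large cliques, such as a typical leaf power. For dense classes, Agrawal et al.~\cite{ALMSZ} gave a polylogarithmic approximation for \emph{vertex} deletion to distance-hereditary graphs. Deleting the vertices involved in errors may remove the whole graph once $t\geq n$.

Finally, approximating a single matrix by one of low rank in Hamming distance is well studied~\cite{DHJWZ,BKW,FGLPS}. In our problem many overlapping submatrices must have low rank at once, and we are not told which ones.

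\subsection{Our contributions}

Let $\opt_w(G)$ be the least number of edge insertions and deletions that turn $G$ into a graph of rank-width at most $w$. Our main result, Theorem~\ref{thm:main}, is a randomized algorithm with running time $n^{O(w)}$. It returns a graph $G^*$ and a rank-decomposition of $G^*$ of width at most $4w$, where $G^*$ differs from $G$ on
\[
O(w^7\log^{5/2}n)\cdot\opt_w(G)
\]
pairs. To our knowledge, no earlier polynomial-time algorithm achieved a polylogarithmic ratio, even if the output was allowed any width bounded by a function of $w$.

The theorem holds for symmetric matrices over any fixed finite field. It thus covers noisy $k$-leaf powers, noisy pairwise compatibility graphs with bounded integer thresholds, and data with several levels of similarity (Corollary~\ref{cor:leaf}). For fixed $w$, it also yields solutions to problems such as Maximum Cut and Minimum Bisection with additive error $O(\log^{5/2}n)\cdot\opt_w(G)$ (Corollary~\ref{cor:cut}).

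The guarantee is a bicriteria one. The width may grow by a factor of four, and the graph obtained from a noisy leaf power need not be a leaf power. For $w=1$ we remove the loss in width: Theorem~\ref{thm:dh} is a polynomial-time $O(\log^{5/2}n)$-approximation for editing to a distance-hereditary graph. The only substantial outside result used in the proofs is the algorithm for directed balanced cuts of Agarwal, Charikar, Makarychev and Makarychev~\cite{ACMM}.

\subsection{Overview of our algorithm}

We follow the top-down plan of Robertson and Seymour~\cite{RS} and of Oum and Seymour~\cite{OS}. Each set $X$ in the recursion comes with a small set $Q$ of outside vertices, whose columns describe the adjacency between $X$ and the rest of the graph. When $Q$ is small we split $X$ evenly, and when $Q$ is large we split $Q$ evenly. Noise creates three problems.

\paragraph{Finding a cut.}
We need a balanced cut whose matrix is close to having rank $w$. Such a matrix is well approximated from $w$ of its rows and $w$ of its columns. After guessing them, we can predict the entry of every ordered pair $(u,v)$ under the hypothesis that $u$ is on the left of the cut and $v$ on the right. The wrong predictions form a digraph, in which we look for a balanced directed cut of small weight.

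\paragraph{Keeping the errors from multiplying.}
If we repaired the cut and recursed on the repaired graph, our own edits would become noise for the next level. The approximation ratios of the levels would then multiply. We therefore choose all cuts by looking at the original graph. A vertex of $Q$ may stand for many others, so it carries a weight, and we sample it in such a way that the weighted noise stays small in expectation.

Vertices must also leave $Q$, and sampling again at that point would lose a factor at every level. Instead, a weight never changes once it is assigned, and a column is only ever replaced by columns that are at least as heavy. This rule keeps the number of columns that depend on a vertex within $O(w\log(2w)\log n)$ times its weight.

\paragraph{Producing one graph.}
The recursion gives each vertex a corrected neighborhood, but two vertices may disagree on whether they are adjacent. A last sampling step resolves all disagreements without increasing the width.

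\section{Preliminary notions}

Fix a finite field $\F$. For a matrix $Z$, we write $Z[A,B]$ for the submatrix with rows $A$ and columns $B$, and use a dot for all rows or all columns. The number of non-zero entries of $Z$ is denoted by $\norm{Z}$. If the indices have positive integer weights $m$, we put
\[
\norm{Z}_m=\sum_{(u,v)\,:\,Z[u,v]\neq0}m(u)m(v),
\]
and we write $m(S)=\sum_{v\in S}m(v)$. Both $\norm{\cdot}$ and $\norm{\cdot}_m$ satisfy the triangle inequality. A matrix product over an empty index set is zero.

A \emph{similarity matrix} on a set $V$ is a symmetric $V\times V$ matrix over $\F$ with zero diagonal. We identify graphs with similarity matrices over $\mathrm{GF}(2)$. The \emph{edit distance} of two similarity matrices is $\dist(M,M')=\norm{M-M'}/2$.

\begin{definition}
A \emph{rank-decomposition} of a similarity matrix $M$ on $V$ is a tree of maximum degree at most $3$ with leaf set $V$. Each of its edges splits the leaves into two sets $S$ and $V\setminus S$, and its \emph{width} is the largest rank of a matrix $M[S,V\setminus S]$ obtained in this way. The \emph{rank-width} of $M$ is the least width of a rank-decomposition (and is $0$ if $|V|\leq1$). We denote by $\opt_w(M)$ the least edit distance from $M$ to a similarity matrix of rank-width at most $w$.
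\end{definition}

Deleting vertices does not increase the rank-width. The connection with leaf powers is given by the following standard observation; see~\cite{GW} for its clique-width counterpart.

\begin{lemma}\label{lem:leaf}
Let $T$ be a tree with positive integer edge lengths and leaf set $V$, where $|V|\geq3$. Let $k\geq1$, and let $f:\mathbb{N}\to\F$ be constant on the integers larger than $k$. Then the similarity matrix with entries $f(\dist_T(u,v))$, for $u\neq v$, has rank-width at most $k$.
\end{lemma}

\begin{proof}
Expand each node of degree above $3$ into a tree of maximum degree $3$ whose edges have length $0$. Consider an edge of the resulting tree, and let $p$ be an endpoint of it that is not a leaf. Every path between the two sides goes through $p$, and every leaf is at distance at least $1$ from $p$. The row of a leaf $u$ in the matrix of this cut is therefore determined by $\min(\dist(u,p),k)$. There are at most $k$ distinct rows.
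\end{proof}

Say that a partition $(S_1,S_2)$ \emph{splits} a set $Z$ if $|Z\cap S_i|\leq 2|Z|/3$ for $i=1,2$.

\begin{lemma}\label{lem:split}
Let $H$ be a similarity matrix on $V$ of rank-width at most $w$, and let $Z\subseteq V$ with $|Z|\geq2$. Then some partition $(S_1,S_2)$ of $V$ splits $Z$ and has $H[S_1,S_2]$ of rank at most $w$.
\end{lemma}

\begin{proof}
Take a rank-decomposition of width at most $w$, and suppose that none of its edges splits $Z$. Orient every edge toward the side with more than $2|Z|/3$ elements of $Z$. Some node has no outgoing edge. It is not a leaf, since $1\leq 2|Z|/3$. Each of its at most three branches contains fewer than $|Z|/3$ elements of $Z$, which is impossible.
\end{proof}

From now on, $M$ is the input matrix, $V$ is its index set, $n=|V|\geq2$ and $1\leq w\leq n$. For the analysis, we fix a similarity matrix $H$ of rank-width at most $w$ at distance $t=\opt_w(M)$ from $M$. We call $N=M-H$ the \emph{noise}, so that $\norm{N}=2t$. The algorithms do not know $H$, $N$ or $t$.

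\section{Finding cuts of nearly low rank}

\subsection{Random bases and skeletons}

Approximating a matrix from a few of its own columns is known as column subset selection. For the Hamming distance, it is known that this loses only a factor linear in the rank~\cite{DHJWZ,BKW}. We need a randomized form of this fact, in which the columns are chosen without looking at the errors.

\begin{lemma}\label{lem:basis}
Let $Z$ be a matrix of rank at most $r$ with column set $B$, and let $m$ be weights. In polynomial time, one can sample a set $J\subseteq B$ and a $J\times B$ matrix $C$ such that the columns of $Z[\cdot,J]$ are linearly independent, $Z=Z[\cdot,J]\,C$, and the following hold.
\begin{enumerate}
\item Let $\lambda(j)=m(\{v\in B: C[j,v]\neq0\})$ for $j\in J$, and $\lambda(j)=0$ for $j\in B\setminus J$. Then $\E\,\lambda(j)\leq r\,m(j)$ for every $j\in B$.
\item For every fixed matrix $Z'$ with column set $B$, and any weights on its rows, we have $\E\norm{Z'[\cdot,J]\,C}_m\leq r\norm{Z'}_m$.
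\end{enumerate}
\end{lemma}

\begin{proof}
We choose $j_1,j_2,\ldots$ in turn. Let $B_i$ be the set of columns of $Z$ outside the span of the columns $j_1,\ldots,j_{i-1}$. Stop if $B_i$ is empty, and otherwise let $j_i$ be equal to $j\in B_i$ with probability $m(j)/m(B_i)$. After at most $r$ rounds we have a basis $J$ of the column space. Let $C$ hold the coordinates of all columns in this basis.

A column outside $B_i$ has coordinate zero on $j_i$, and so $\lambda(j_i)\leq m(B_i)$. Given the earlier choices, round $i$ thus contributes at most $m(j)$ to the expectation of $\lambda(j)$. This proves the first statement.

For the second, let $z_j$ be the total weight of the rows in which column $j$ of $Z'$ is non-zero. Column $v$ of $Z'[\cdot,J]\,C$ is a combination of the columns $j$ with $C[j,v]\neq0$. Hence $\norm{Z'[\cdot,J]\,C}_m\leq\sum_j\lambda(j)z_j$, which has expectation at most $r\sum_jm(j)z_j=r\norm{Z'}_m$.
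\end{proof}

Let $P$ be a similarity matrix on a set $Y\subseteq V$. A \emph{skeleton} of $P$ is a $Y\times Y$ matrix
\[
P[\cdot,J]\;P[I,J]^{-1}\,P[I,\cdot],
\]
where $I,J\subseteq Y$, $|I|=|J|\leq w$ and $P[I,J]$ is invertible. Taking $I=J=\emptyset$ gives the zero matrix. There are at most $(n+1)^{2w}$ skeletons, and each has rank at most $w$. This one list contains a good approximation for every cut.

\begin{lemma}\label{lem:skeleton}
Let $A,B\subseteq Y$ be disjoint, let $m$ be weights on $Y$, and let $L$ be an $A\times B$ matrix of rank at most $w$. Then some skeleton $K$ of $P$ satisfies
\[
\norm{(P-K)[A,B]}_m\leq(w+1)^2\,\norm{P[A,B]-L}_m .
\]
\end{lemma}

\begin{proof}
Put $Z=P[A,B]$ and apply Lemma~\ref{lem:basis} to $L$. Since
\[
Z-Z[\cdot,J]\,C=(Z-L)-(Z-L)[\cdot,J]\,C,
\]
some outcome gives a matrix $L'=Z[\cdot,J]\,C$ with $\norm{Z-L'}_m\leq(w+1)\norm{Z-L}_m$. By shrinking $J$ and adjusting $C$, without changing $L'$, we may assume that the columns of $Z[\cdot,J]$ are independent.

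Now apply Lemma~\ref{lem:basis} to the transpose of $Z[\cdot,J]$. We obtain $I\subseteq A$ such that $Z[I,J]$ is invertible, and the coefficient matrix $C'=Z[\cdot,J]\,Z[I,J]^{-1}$. We have $L'=C'L'[I,\cdot]$, and therefore
\[
Z-C'Z[I,\cdot]=(Z-L')-C'\,(Z-L')[I,\cdot].
\]
For some outcome, the weighted norm of this matrix is at most $(w+1)\norm{Z-L'}_m$. Finally, $C'Z[I,\cdot]$ is the restriction to $A\times B$ of the skeleton defined by $I$ and $J$.
\end{proof}

\subsection{Reduction to directed cuts}

We use the following pseudo-approximation for directed balanced separators.

\begin{theorem}[\cite{ACMM}]\label{thm:acmm}
There are a constant $\beta_0>0$ and a randomized polynomial-time algorithm with the following guarantee. Given a digraph on $p\geq2$ vertices with non-negative arc weights, it finds a vertex set $S$ with $\beta_0p\leq|S|\leq(1-\beta_0)p$. The weight of the arcs leaving $S$ is at most $O(\sqrt{\log p})$ times the least weight leaving a set of size between $p/3$ and $2p/3$.
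\end{theorem}

By repetition, we make all calls to this algorithm in a run succeed together with probability at least $3/4$. We analyze the idealized run in which a failed call is replaced by an optimal answer, and account for failures at the end. In the actual run, an answer that violates the size conditions below is replaced by an arbitrary one that meets them.

\begin{lemma}\label{lem:directed}
There are a constant $\beta>0$ and a number $1\leq\alpha=O(\sqrt{\log n})$ with the following property. Let $X,Q\subseteq V$ be disjoint, and let $c$ assign non-negative integers to the ordered pairs of elements of $X\cup Q$. Give a partition $(S_1,S_2)$ of $X\cup Q$ the cost $\sum_{u\in S_1,v\in S_2}c(u,v)$. In time $2^{|Q|}$ times a polynomial in the input size, one can find:
\begin{enumerate}
\item[(a)] if $|Q|\geq2$, a cheapest partition that splits $Q$;
\item[(b)] if $|X|\geq2$, a partition with $|X\cap S_i|\leq(1-\beta)|X|$ for $i=1,2$, whose cost is at most $\alpha$ times that of a cheapest partition that splits $X$.
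\end{enumerate}
\end{lemma}

\begin{proof}
Try every assignment of $Q$ to the two sides. Merge the elements on the first side into a new vertex $s_1$ and the others into a new vertex $s_2$, adding up the arc weights. For (a), compute a minimum directed cut from $s_1$ to $s_2$ for each assignment that splits $Q$.

For (b), put $\beta=\min(\beta_0/2,1/3)$. If $|X|<2/\beta_0$, try all partitions. Otherwise, add arcs of prohibitively large weight from every vertex to $s_1$, and from $s_2$ to every vertex. A non-empty proper vertex set has none of these arcs leaving it exactly when it contains $s_1$ and avoids $s_2$. A partition that splits $X$ has at least a third of the $|X|+2$ vertices on each side. Theorem~\ref{thm:acmm} thus gives a partition of the required cost, with at least $\beta_0|X|-1\geq\beta|X|$ elements of $X$ on each side. We keep the cheapest result over all assignments of $Q$.
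\end{proof}

We can now state the subroutine that is used at each step of the recursion. Its cost is bounded by the noise in the rows of $X$ only. This will allow us to add up the costs of disjoint sets $X$.

\begin{lemma}\label{lem:cut}
Let $X,Q\subseteq V$ be disjoint, with $|X|\geq2$ and $|Q|\leq4w$. Let $m$ be weights on $X\cup Q$ that are at most $n$ and equal to $1$ on $X$. In time $n^{O(w)}$, one can find a partition $(S_1,S_2)$ of $X\cup Q$ and, writing $X_i=X\cap S_i$, an $X_i\times S_{3-i}$ matrix $L_i$ of rank at most $w$ for $i=1,2$, such that:
\begin{enumerate}
\item if $|Q|>3w$ then the partition splits $Q$, and otherwise $|X_i|\leq(1-\beta)|X|$ for $i=1,2$;
\item the numbers $\kappa_i=\norm{M[X_i,S_{3-i}]-L_i}_m$ satisfy
\[
\kappa_1+\kappa_2\leq\alpha(w+1)^2\,\norm{N[X,X\cup Q]}_m .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For every pair $K_1,K_2$ of skeletons of $M$, define
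\[
c(u,v)=m(u)m(v)\Big(\mathbf{1}\big[u\in X,\ M[u,v]\neq K_1[u,v]\big]+\mathbf{1}\big[v\in X,\ M[v,u]\neq K_2[v,u]\big]\Big).
\]
With $L_i=K_i[X_i,S_{3-i}]$, the cost of any partition is exactly $\kappa_1+\kappa_2$. Apply Lemma~\ref{lem:directed}(a) if $|Q|>3w$, and Lemma~\ref{lem:directed}(b) otherwise. Return the cheapest result over all pairs of skeletons.

To bound this cost, apply Lemma~\ref{lem:split} to $H$, with $Z=Q$ in the first case and $Z=X$ in the second. Let $(S_1^*,S_2^*)$ be the resulting partition restricted to $X\cup Q$, and let $X_i^*=X\cap S_i^*$. Both matrices $H[X_i^*,S_{3-i}^*]$ have rank at most $w$. By Lemma~\ref{lem:skeleton}, for some pair of skeletons this partition costs at most
\[
(w+1)^2\big(\norm{N[X_1^*,S_2^*]}_m+\norm{N[X_2^*,S_1^*]}_m\big)\leq(w+1)^2\norm{N[X,X\cup Q]}_m .
\]
Lemma~\ref{lem:directed} loses a further factor of at most $\alpha$.
\end{proof}

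\section{Computing the decomposition}\label{sec:rec}

\subsection{States and their children}

\begin{definition}
A \emph{state} is a tuple $(X,Q,m,C)$, where $\emptyset\neq X\subseteq V$, $Q\subseteq V\setminus X$, $m$ gives positive integer weights to $Q$, and $C$ is a $Q\times(V\setminus X)$ matrix. We extend $m$ by the value $1$ on $X$. The \emph{error} of the state on a set $A\subseteq X$ is
\[
\varepsilon(A)=\norm{M[A,V\setminus X]-M[A,Q]\,C},
\]
and its \emph{total error} is $\varepsilon(X)$.
\end{definition}

We build a rooted tree of states. The root has $X=V$ and $Q=\emptyset$, and the states with $|X|=1$ are the leaves. At any other state, we call Lemma~\ref{lem:cut} and create one child for each of the sets $X_1,X_2$ that is not empty.

We describe the child $(A,Q',m',C')$ for $X_1$; the other one is symmetric. Write
\[
A=X_1,\qquad B=X_2,\qquad Q_i=Q\cap S_i,\qquad L=L_1 .
\]
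Thus $L$ has rows $A$, columns $B\cup Q_2$ and rank at most $w$. The child is obtained in two steps.

\paragraph{Sampling.}
Apply Lemma~\ref{lem:basis} to $L[\cdot,B]$ with unit weights and fresh random choices. We obtain $J\subseteq B$, a coefficient matrix $C_B$ and numbers $\lambda(j)$. Put $m'(j)=\lambda(j)$ for $j\in J$, and $m'(q)=m(q)$ for $q\in Q$. All these weights lie between $1$ and $n$. Let $\widehat C$ be the $(Q\cup J)\times(V\setminus A)$ block-diagonal matrix with blocks $C$ and $C_B$.

\paragraph{Exchange.}
Scan $Q_2\cup J$ in order of non-increasing weight $m'$. Keep an element if its column in $L$ is not spanned by the columns already kept. The set $J'$ of kept elements has size at most $w$, and there is a $J'\times(Q_2\cup J)$ matrix $\Gamma$ such that
\begin{equation}\label{eq:gamma}
L[\cdot,Q_2\cup J]=L[\cdot,J']\,\Gamma,
\qquad\text{and}\qquad
\Gamma[p,q]\neq0\ \Longrightarrow\ m'(p)\geq m'(q).
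\end{equation}
Define
\[
Q'=Q_1\cup J',\qquad C'[Q_1,\cdot]=\widehat C[Q_1,\cdot],\qquad C'[J',\cdot]=\Gamma\,\widehat C[Q_2\cup J,\cdot].
\]

\begin{lemma}\label{lem:shape}
Every state has $|Q|\leq4w$. There is a number $D=O(\log(2w)\log n)$, depending only on $n$ and $w$, that bounds the depth of the tree of states. At each depth, the sets $X$ are pairwise disjoint.
\end{lemma}

\begin{proof}
If $|Q|\leq3w$, then a child has $|Q'|\leq4w$, and its set $A$ has size at most $(1-\beta)|X|$. A path from the root contains $O(\log n)$ steps of this kind. If $|Q|=3w+s$ with $1\leq s\leq w$, then a child has
\[
|Q'|\leq\tfrac23(3w+s)+w=3w+\tfrac23s .
\]
So at most $1+\log_{3/2}w$ steps of this second kind occur in a row. The last statement holds because the sets of the children partition the set of their parent.
\end{proof}

\subsection{Bounding the errors}

An error in the column of $q\in Q$ can be copied to every column $v$ with $C[q,v]\neq0$. The next lemma shows that the weight of $q$ nearly bounds the number of these columns, however many exchanges have taken place.

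\begin{lemma}\label{lem:load}
In the construction of any child, row $q$ of $\widehat C$ and row $q$ of $C'$, when they exist, each have at most $wD\cdot m'(q)$ non-zero entries.
\end{lemma}

\begin{proof}
Follow the path from the root to this child. Each $v\in V\setminus A$ belongs to the set $B$ of exactly one step of the path. Call $j$ a \emph{source} of $v$ if $j$ was sampled at that step and $C_B[j,v]\neq0$. At most $wD$ vertices are sampled along the path. Each of them receives its weight once, and this weight is the number of vertices of which it is a source.

We claim that in all the coefficient matrices along the path, if the entry $(q,v)$ is non-zero, then $v$ has a source whose weight is at most that of $q$. A sampling step preserves this property: the old entries are unchanged, and for a new non-zero entry $(j,v)$ the vertex $j$ is itself a source of $v$. An exchange step leaves the rows of $Q_1$ unchanged. If it produces $C'[p,v]\neq0$ with $p\in J'$, then $\Gamma[p,q]\neq0$ and $\widehat C[q,v]\neq0$ for some $q$. By~\eqref{eq:gamma}, $v$ then has a source of weight at most $m'(q)\leq m'(p)$. This proves the claim.

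The non-zero entries of row $q$ are therefore accounted for by at most $wD$ sampled vertices, each of which is a source of at most $m'(q)$ vertices.
\end{proof}

It follows that each step adds to the inherited error without multiplying it.

\begin{lemma}\label{lem:error}
Condition on a state and on the output of Lemma~\ref{lem:cut} for it. Then the expected total error of its child for $X_i$ is at most $\varepsilon(X_i)+4w^2D\,\kappa_i$.
\end{lemma}

\begin{proof}
Take $i=1$ and use the notation of the construction. Let $\Delta=M[A,B\cup Q_2]-L$, and let $e_v$ be the number of non-zero entries in column $v$ of $\Delta$. Then
\[
\kappa_1=\sum_{v\in B}e_v+\sum_{q\in Q_2}m(q)e_q .
\]
Put $\sigma=\sum_{q\in Q_2\cup J}m'(q)e_q$. Lemma~\ref{lem:basis} gives $\E\,\lambda(j)\leq w$ for all $j\in B$, and hence $\E\,\sigma\leq w\kappa_1$.

First consider the matrix $M[A,V\setminus A]-M[A,Q\cup J]\,\widehat C$. It has $\varepsilon(A)$ non-zero entries in the columns $V\setminus X$. In the columns $B$ it equals $\Delta[\cdot,B]-\Delta[\cdot,J]\,C_B$, because $L[\cdot,B]=L[\cdot,J]\,C_B$. It has at most $\kappa_1+\sigma$ non-zero entries there.

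Next consider the effect of the exchange. The terms indexed by $Q_1$ cancel, and so do the terms involving $L$, by~\eqref{eq:gamma}. What remains is
\[
M[A,Q\cup J]\,\widehat C-M[A,Q']\,C'
=\Delta[\cdot,Q_2\cup J]\,\widehat C[Q_2\cup J,\cdot]-\Delta[\cdot,J']\,C'[J',\cdot].
\]
Since $J'\subseteq Q_2\cup J$, Lemma~\ref{lem:load} shows that each product on the right has at most $wD\sigma$ non-zero entries.

The total error of the child is thus at most $\varepsilon(A)+\kappa_1+(1+2wD)\sigma$. Its expectation is at most $\varepsilon(A)+(1+w+2w^2D)\kappa_1\leq\varepsilon(A)+4w^2D\kappa_1$.
\end{proof}

It remains to check that the weights do not amplify the noise.

\begin{lemma}\label{lem:noise}
For every $d$, the expected sum of $\norm{N[X,X\cup Q]}_m$ over the states at depth $d$ is at most $2wt$.
\end{lemma}

\begin{proof}
Give a state the potential
\[
\Phi=w\norm{N[X,X]}+\sum_{q\in Q}m(q)\norm{N[X,q]},
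\]
which is at least $\norm{N[X,X\cup Q]}_m$. The root has potential $2wt$. Since $Q'\subseteq Q\cup J$, the potential of the child for $A$ is at most
\[
w\norm{N[A,A]}+\sum_{q\in Q}m(q)\norm{N[A,q]}+\sum_{j\in B}\lambda(j)\norm{N[A,j]}.
\]
The sets $A$ and $B$ are fixed before $J$ is sampled, so the last sum has conditional expectation at most $w\norm{N[A,B]}$. The expected potential of the child is therefore at most the part of $\Phi$ that comes from the rows $A$. Summing over the children, we see that the expected total potential does not increase from one depth to the next.
\end{proof}

Each $u\in V$ has exactly one leaf state $(\{u\},Q,m,C)$. Define a $V\times V$ matrix $\widetilde M$ with zero diagonal by
\[
\widetilde M[u,V\setminus\{u\}]=M[u,Q]\,C .
\]
This matrix need not be symmetric.

\begin{lemma}\label{lem:onesided}
For every state, $\widetilde M[X,V\setminus X]$ has rank at most $4w$. Moreover,
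\[
\E\norm{M-\widetilde M}\leq8\alpha w^3(w+1)^2D^2\,t .
\]
\end{lemma}

\begin{proof}
Consider a state $(X,Q,m,C)$. Restricted to the columns $V\setminus X$, every row of $\widehat C$ is a row of $C$ or is zero. Hence every row of $C'$, so restricted, lies in the row space of $C$. By induction, the same holds for the coefficient matrices of all descendants. Every row of $\widetilde M[X,V\setminus X]$ thus lies in the row space of $C$, which has dimension at most $|Q|\leq4w$.

The number $\norm{M-\widetilde M}$ is the sum of the total errors of the leaves. The root has total error $0$, and $\varepsilon(X)=\varepsilon(X_1)+\varepsilon(X_2)$ at every internal state. By Lemma~\ref{lem:error}, $\E\norm{M-\widetilde M}$ is at most $4w^2D$ times the expected sum of $\kappa_1+\kappa_2$ over the internal states. These states occupy at most $D$ depths. By Lemmas~\ref{lem:cut} and~\ref{lem:noise}, each depth contributes at most $\alpha(w+1)^2\cdot2wt$ to that sum.
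\end{proof}

\subsection{Restoring symmetry}

The distinct sets $X$ of the states, ordered by inclusion, form a rooted binary tree $\mathcal T$. Its root is $V$ and its leaves are the singletons, so we can view it as a rank-decomposition.

\begin{lemma}\label{lem:sym}
Given $\mathcal T$ and $\widetilde M$, one can sample in polynomial time a similarity matrix $M^*$ for which $\mathcal T$ has width at most $4w$, and such that $\E\dist(M,M^*)\leq(4w+1)\norm{M-\widetilde M}$.
\end{lemma}

\begin{proof}
For a node $X\neq V$ of $\mathcal T$, let $U_X\subseteq\F^X$ be the column space of $\widetilde M[X,V\setminus X]$. It has dimension at most $4w$. If $X\subseteq A$ are two such nodes, then the restriction to $X$ of a vector of $U_A$ lies in $U_X$, because $V\setminus A\subseteq V\setminus X$.

Every pair of distinct vertices is separated by exactly one pair $\{A,B\}$ of siblings of $\mathcal T$, so we may define $M^*$ one sibling pair at a time. Let $Z$ be the transpose of $\widetilde M[B,V\setminus B]$. Its row space is $U_B$. Apply Lemma~\ref{lem:basis} to $Z$ with unit weights, obtaining $J$ and $C$, and put
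\[
M^*[A,B]=\widetilde M[A,J]\,C,\qquad M^*[B,A]=M^*[A,B]^{\mathsf T}.
\]
The columns of $M^*[A,B]$ lie in $U_A$. Since $Z=Z[\cdot,J]\,C$ and $Z[\cdot,J]$ has a left inverse, the rows of $C$ lie in $U_B$. So the columns of $M^*[B,A]$ lie in $U_B$.

Now take any node $X$ and any $v\notin X$. There is a node $A\supseteq X$ whose sibling contains $v$. We have just seen that $M^*[A,v]\in U_A$, whichever of the two siblings $A$ is. Hence $M^*[X,v]\in U_X$, and $M^*[X,V\setminus X]$ has rank at most $4w$.

To bound the distance, return to a sibling pair $\{A,B\}$ and let
\[
\delta=\norm{(M-\widetilde M)[A,B]}+\norm{(M-\widetilde M)[B,A]}.
\]
The matrix $L=Z[A,\cdot]=\widetilde M[B,A]^{\mathsf T}$ satisfies $L=L[\cdot,J]\,C$. Since $M$ is symmetric, both $\norm{\widetilde M[A,B]-L}$ and $\norm{L-M[A,B]}$ are at most $\delta$. We have
\[
(M^*-M)[A,B]=\big(\widetilde M[A,B]-L\big)[\cdot,J]\,C+\big(L-M[A,B]\big),
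\]
and so $\E\norm{(M^*-M)[A,B]}\leq(4w+1)\delta$ by Lemma~\ref{lem:basis}. The numbers $\delta$ of all sibling pairs add up to $\norm{M-\widetilde M}$.
\end{proof}

\section{Putting it all together}

\begin{theorem}\label{thm:main}
Fix a finite field. There is a randomized algorithm that, given a similarity matrix $M$ on $n$ vertices and an integer $w\geq1$, runs in time $n^{O(w)}$ and returns a similarity matrix $M^*$ with a rank-decomposition of width at most $4w$. With probability at least $1/2$,
\[
\dist(M,M^*)\leq O(w^7\log^{5/2}n)\cdot\opt_w(M).
\]
\end{theorem}

\begin{proof}
We may assume that $w\leq n$, since otherwise $M$ itself is an answer. Build the tree of states, form $\widetilde M$, and apply Lemma~\ref{lem:sym}. There are at most $n(D+1)$ states, and each takes time $n^{O(w)}$. By Lemmas~\ref{lem:onesided} and~\ref{lem:sym}, the width is at most $4w$, and in the idealized run
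\[
\E\dist(M,M^*)\leq8\alpha(4w+1)w^3(w+1)^2D^2\,t=O\big(w^6\log^2(2w)\log^{5/2}n\big)\cdot t .
\]
By Markov's inequality, the distance exceeds four times this bound with probability at most $1/4$. The actual run differs from the idealized one with probability at most $1/4$.
\end{proof}

Since $\dist(M,M^*)$ can be computed, keeping the best of $s$ runs reduces the failure probability to $2^{-s}$. Together with Lemma~\ref{lem:leaf}, the theorem gives the following.

\begin{corollary}\label{cor:leaf}
Suppose that a graph $G$ is within $t$ edits of a $k$-leaf power. In randomized time $n^{O(k)}$, one can find a graph within $O(k^7\log^{5/2}n)\cdot t$ edits of $G$, with a rank-decomposition of width at most $4k$. The same holds for any similarity matrix within $t$ edits of a matrix of the form described in Lemma~\ref{lem:leaf}.
\end{corollary}

Algorithms for bounded rank-width can now be run on noisy inputs, in the spirit of~\cite{BRU,DGK}. We give one example.

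\begin{corollary}\label{cor:cut}
For fixed $w$, there are randomized polynomial-time algorithms for Maximum Cut and Minimum Bisection whose additive error on any graph $G$ is $O(\log^{5/2}n)\cdot\opt_w(G)$.
\end{corollary}

\begin{proof}
Compute $G^*$ and $\mathcal T$ by Theorem~\ref{thm:main}, and solve the problem exactly on $G^*$ by the usual dynamic program (see~\cite{Wanke}). The vertices of a node $X$ of $\mathcal T$ fall into at most $2^{4w}$ types according to their neighborhoods outside $X$. For each choice of the number of vertices of each type on each side, store the best number of cut edges inside $X$. These choices for two siblings determine the number of cut edges between them, as well as the choice for their parent. The size of any cut differs by at most $\dist(G,G^*)$ between $G$ and $G^*$, so the solution is within $2\dist(G,G^*)$ of the optimum for $G$.
\end{proof}

\section{Avoiding the loss in width for distance-hereditary graphs}

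In this section $w=1$ and $\F=\mathrm{GF}(2)$, so that $M$ is a graph and $H$ is a nearest distance-hereditary graph. Graphs of rank-width at most $1$ can be glued by split composition, as follows. Let $A$ and $B$ be disjoint and non-empty. Let $G_1$ be a graph on $A$ plus one extra vertex $b$, and let $G_2$ be a graph on $B$ plus one extra vertex $a$. Their \emph{join} consists of $G_1[A]$, $G_2[B]$, and all edges between the neighborhood of $b$ in $G_1$ and the neighborhood of $a$ in $G_2$.

If $G_1$ and $G_2$ have rank-width at most $1$, then so does their join. Indeed, identify the leaves $b$ and $a$ of their decompositions. Restricted to $A$, every column indexed by $B$ is zero or equal to the column of $b$, and symmetrically for $B$, so no cut gains rank. Disjoint union also preserves rank-width at most $1$.

We recurse along such joins, replacing each side by one weighted vertex in the subproblem of the other. This creates two difficulties. First, noise between two weighted vertices would be copied into many subproblems. We remove it by guessing their true adjacency. Second, a wrong edge in one subproblem can cause missing edges in the other. The reverse does not happen, and so it suffices to make wrong edges slightly more expensive at each level.

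\subsection{The recursive procedure}

An \emph{instance} is a tuple $(Y,R,m,P,d)$. Here $R\subseteq Y\subseteq V$ with $|R|\leq4$, and we write $X=Y\setminus R$. The weights $m$ on $Y$ are equal to $1$ on $X$. The graph $P$ on $Y$ agrees with $M$ on every pair that meets $X$, and $d\geq1$ is the \emph{level}. A pair $\{u,v\}$ has weight $m(u)m(v)$.

For a graph $G'$ on $Y$, let $\add(G')$ be the total weight of the edges of $G'$ that are not in $P$. Let $\del(G')$ be the total weight of the edges of $P$ that are not in $G'$. Put
\[
\cost_d(G')=\del(G')+d\cdot\add(G').
\]
The initial instance has $Y=V$, $R=\emptyset$, $P=M$ and $d=1$, so its cost is the edit distance.

If $|X|\leq1$, then $|Y|\leq5$, and we return a distance-hereditary graph on $Y$ of least cost. Otherwise, we perform the following steps for each of the at most $2^6$ graphs $P'$ that agree with $P$ on all pairs meeting $X$.

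\begin{enumerate}
\item For each skeleton $K$ of $P'$, apply Lemma~\ref{lem:directed} with $Q=R$ and
\[
c(u,v)=m(u)m(v)\,\mathbf{1}\big[P'[u,v]\neq K[u,v]\big].
\]
Use part (a) if $|R|=4$ and part (b) otherwise. Keep the cheapest partition $(A,B)$, and let $\kappa$ be its cost. The corresponding matrix $K[A,B]$ has rank at most $1$, so it is the indicator of a product $U\times W$ with $U\subseteq A$ and $W\subseteq B$.

\item Choose $b\in W$ with probability proportional to $m$. Recurse at level $d+1$ on the subgraph of $P'$ induced by $A\cup\{b\}$, with $(R\cap A)\cup\{b\}$ in place of $R$, and with $b$ given the weight $m(W)$. Let $G_1$ be the result, and let $U'$ be the neighborhood of $b$ in $G_1$. If $W=\emptyset$, omit $b$ and put $U'=\emptyset$.

\item Choose $a\in U'$ with probability proportional to $m$. Recurse in the same way on $B\cup\{a\}$, with $(R\cap B)\cup\{a\}$ in place of $R$, and with $a$ given the weight $m(U')$. Let $G_2$ be the result, and let $W'$ be the neighborhood of $a$ in $G_2$. If $U'=\emptyset$, omit $a$ and put $W'=\emptyset$.

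\item Form the candidate $G'$ consisting of $G_1[A]$, $G_2[B]$ and all edges between $U'$ and $W'$.
\end{enumerate}

We return the candidate of least $\cost_d$, measured against $P$. Each candidate is a join or a disjoint union of distance-hereditary graphs, and is therefore distance-hereditary.

If $|R|=4$, then each side receives two elements of $R$, and both subinstances have $|R|\leq3$. If $|R|\leq3$, then both subinstances have $|R|\leq4$, and $X$ shrinks by a factor $1-\beta$. The level therefore never exceeds some $D_1=O(\log n)$. Each call makes at most $2^7$ recursive calls, and the total weight of an instance is at most $n$. The running time is thus polynomial.

\subsection{Analysis}

\begin{lemma}\label{lem:join}
Fix $P'$ and the outcome of Step 1. Measure the costs of $G'$, $G_1$ and $G_2$ against $P'$ and its induced subgraphs, each with the weights of its own instance. Then
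\[
\E\cost_d(G')\leq\E\big[\cost_{d+1}(G_1)+\cost_{d+1}(G_2)\big]+(3d+4)\kappa .
\]
\end{lemma}

\begin{proof}
Call a pair of $A\times B$ \emph{bad} if $P'$ differs on it from the indicator of $U\times W$. The bad pairs have total weight $\kappa$. Let $e_b$ be the weight, in the first subinstance, of the bad pairs that contain $b$. Define $e_a$ likewise in the second subinstance. By the way $b$ and $a$ are sampled, $\E\,e_b\leq\kappa$ and $\E\,e_a\leq\kappa$.

Let $\add_b$ and $\del_b$ be the parts of $\add(G_1)$ and $\del(G_1)$ that come from pairs containing $b$, and define $\add_a$ and $\del_a$ likewise for $G_2$. All quantities attached to an omitted vertex are zero. Since $b\in W$, a vertex $u\in A$ is adjacent to $b$ in $P'$ exactly when $u\in U$, unless $(u,b)$ is bad. Also, a vertex $v\in B\setminus W$ is not adjacent to $a$ in $P'$, unless $(a,v)$ is bad. Hence
\begin{align*}
m(U'\setminus U)\,m(W)&\leq\add_b+e_b,\\
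m(U\setminus U')\,m(W)&\leq\del_b+e_b,\\
m(U')\,m(W'\setminus W)&\leq\add_a+e_a .
\end{align*}
If $a\in U$, we similarly have $m(U')\,m(W\setminus W')\leq\del_a+e_a$. Given a non-empty $U'$, the event $a\notin U$ has probability $m(U'\setminus U)/m(U')$, and in that event we use the bound $m(U')\,m(W)$. With the first inequality above, this gives
\[
\E\big[m(U')\,m(W\setminus W')\big]\leq\E\big[\del_a+e_a+\add_b+e_b\big].
\]

A pair of $U'\times W'$ outside $U\times W$ lies in $(U'\setminus U)\times W$ or in $U'\times(W'\setminus W)$. A pair of $U\times W$ outside $U'\times W'$ lies in $(U\setminus U')\times W$ or in $U'\times(W\setminus W')$. Adding the bad pairs and the errors inside $A$ and $B$, we obtain
\begin{align*}
\E\add(G')&\leq\E\big[\add(G_1)+\add(G_2)\big]+3\kappa,\\
\E\del(G')&\leq\E\big[\del(G_1)+\del(G_2)+\add(G_1)\big]+4\kappa .
\end{align*}
The lemma follows by adding $d$ times the first inequality to the second.
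\end{proof}

\begin{theorem}\label{thm:dh}
There is a randomized polynomial-time algorithm that, given a graph $G$ on $n$ vertices, returns a distance-hereditary graph $G^*$ on the same vertices. With probability at least $1/2$, it satisfies $\dist(G,G^*)\leq O(\log^{5/2}n)\cdot\opt_1(G)$.
\end{theorem}

\begin{proof}
For an instance, let $\eta$ be the total weight of the pairs inside $R$ on which $P$ and $H$ differ, and let $\nu=\norm{N[X,Y]}_m$. Put $\gamma=4\alpha(3D_1+4)+2(D_1+1)$. We show by downward induction on the level that the graph returned for any instance reached by the algorithm satisfies
\begin{equation}\label{eq:dh}
\E\cost_d\leq d\eta+(D_1-d+1)\gamma\nu .
\end{equation}
If $|X|\leq1$, this holds because $H[Y]$ is distance-hereditary and has cost at most $d(\eta+\nu)$.

Otherwise, it suffices to bound the cost of the candidate for the graph $P'$ that agrees with $H$ inside $R$. Measuring it against $P$ instead of $P'$ adds at most $d\eta$. The graphs $P'$ and $H[Y]$ differ only on pairs that meet $X$, and these differences have total weight at most $\nu$. Lemmas~\ref{lem:split}, \ref{lem:skeleton} and~\ref{lem:directed}, with $w=1$, therefore give $\kappa\leq4\alpha\nu$.

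Let $\eta_1,\nu_1$ and $\eta_2,\nu_2$ be the parameters of the two subinstances. All pairs counted by $\eta_1$ contain $b$, so
\[
\E\,\eta_1\leq\norm{P'[A,B]-H[A,B]}_m\leq\nu ,
\]
and likewise $\E\,\eta_2\leq\nu$. The sampling of $b$ and $a$ also gives
\[
\E\,\nu_1\leq\norm{N[X\cap A,Y]}_m\qquad\text{and}\qquad\E\,\nu_2\leq\norm{N[X\cap B,Y]}_m ,
\]
so that $\E[\nu_1+\nu_2]\leq\nu$. By Lemma~\ref{lem:join} and the induction hypothesis,
\[
\E\cost_d\leq d\eta+4\alpha(3d+4)\nu+2(d+1)\nu+(D_1-d)\gamma\nu ,
\]
which implies~\eqref{eq:dh}.

The initial instance has $\eta=0$ and $\nu=2t$. The expected edit distance is thus at most $2D_1\gamma t=O(\log^{5/2}n)\cdot t$. We conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

We have shown that a model of bounded rank-width can be found under adversarial noise, at a polylogarithmic cost in the number of edits. Our proofs leave the following questions open.

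\begin{itemize}
\item Can the output have rank-width at most $w$ when $w\geq2$? The proof of Theorem~\ref{thm:dh} does not extend directly, because a cut of higher rank cannot be represented by a single vertex.

\item Can the ratio be made independent of $n$, as it can for treewidth? In our analysis the same noisy pair may be charged at every level of the recursion.

\item Can the running time be reduced to $f(w)\,n^{O(1)}$? The enumeration of skeletons is the only step of Theorem~\ref{thm:main} whose exponent depends on $w$.

\item If the input is close to a pairwise compatibility graph with bounded thresholds, can one find a nearby graph of that same class?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ACMM} A.~Agarwal, M.~Charikar, K.~Makarychev and Y.~Makarychev. $O(\sqrt{\log n})$ approximation algorithms for Min UnCut, Min 2CNF Deletion, and directed cut problems. STOC 2005.

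\bibitem{ALMSZ} A.~Agrawal, D.~Lokshtanov, P.~Misra, S.~Saurabh and M.~Zehavi. Polylogarithmic approximation algorithms for weighted-$\mathcal F$-deletion problems. APPROX 2018. arXiv:1707.04908.

\bibitem{ACN} N.~Ailon, M.~Charikar and A.~Newman. Aggregating inconsistent information: ranking and clustering. \emph{Journal of the ACM} 55, 2008.

\bibitem{BBC} N.~Bansal, A.~Blum and S.~Chawla. Correlation clustering. \emph{Machine Learning} 56, 2004.

\bibitem{BRU} N.~Bansal, D.~Reichman and S.~W. Umboh. LP-based robust algorithms for noisy minor-free and bounded treewidth graphs. SODA 2017. arXiv:1606.05198.

\bibitem{BKW} K.~Bringmann, P.~Kolev and D.~P. Woodruff. Approximation algorithms for $\ell_0$-low rank approximation. NIPS 2017.

\bibitem{CDKPT} V.~Cohen-Addad, D.~Das, E.~Kipouridis, N.~Parotsidis and M.~Thorup. Fitting distances by tree metrics minimizing the total error within a constant factor. FOCS 2021.

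\bibitem{CMR} B.~Courcelle, J.~A. Makowsky and U.~Rotics. Linear time solvable optimization problems on graphs of bounded clique-width. \emph{Theory of Computing Systems} 33, 2000.

\bibitem{DHJWZ} C.~Dan, K.~A. Hansen, H.~Jiang, L.~Wang and Y.~Zhou. Low rank approximation of binary matrices: column subset selection and generalizations. MFCS 2018. arXiv:1511.01699.

\bibitem{DGK} E.~D. Demaine, T.~D. Goodrich, K.~Kloster, B.~Lavallee, Q.~C. Liu, B.~D. Sullivan, A.~Vakilian and A.~van der Poel. Structural rounding: approximation algorithms for graphs near an algorithmically tractable class. ESA 2019. arXiv:1806.02771.

\bibitem{DGHN3} M.~Dom, J.~Guo, F.~H\"uffner and R.~Niedermeier. Error compensation in leaf power problems. \emph{Algorithmica} 44, 2006.

\bibitem{DGHN4} M.~Dom, J.~Guo, F.~H\"uffner and R.~Niedermeier. Extending the tractability border for closest leaf powers. WG 2005.

\bibitem{DLN} M.~Dupr\'e la Tour, M.~Lafond and N.~Ndiaye. Recognizing leaf powers and pairwise compatibility graphs is NP-complete. arXiv:2510.19763, 2025.

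\bibitem{FGLPS} F.~V. Fomin, P.~A. Golovach, D.~Lokshtanov, F.~Panolan and S.~Saurabh. Approximation schemes for low-rank binary matrix approximation problems. arXiv:1807.07156, 2018.

\bibitem{FLMS} F.~V. Fomin, D.~Lokshtanov, N.~Misra and S.~Saurabh. Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT algorithms. FOCS 2012.

\bibitem{GLLMW} A.~Gupta, E.~Lee, J.~Li, P.~Manurangsi and M.~W{\l}odarczyk. Losing treewidth by separating subsets. SODA 2019. arXiv:1804.01366.

\bibitem{GW} F.~Gurski and E.~Wanke. The NLC-width and clique-width for powers of graphs of bounded tree-width. \emph{Discrete Applied Mathematics} 157, 2009.

\bibitem{KR} M.~M. Kant\'e and M.~Rao. The rank-width of edge-coloured graphs. \emph{Theory of Computing Systems} 52, 2013. arXiv:0709.1433.

\bibitem{KS} T.~Korhonen and M.~Soko{\l}owski. Almost-linear time parameterized algorithm for rankwidth via dynamic rankwidth. STOC 2024. arXiv:2402.12364.

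\bibitem{Lafond} M.~Lafond. Recognizing $k$-leaf powers in polynomial time, for constant $k$. \emph{ACM Transactions on Algorithms} 19, 2023. arXiv:2110.15421.

\bibitem{NRT} N.~Nishimura, P.~Ragde and D.~M. Thilikos. On graph powers for leaf-labeled trees. \emph{Journal of Algorithms} 42, 2002.

\bibitem{Oum} S.~Oum. Rank-width and vertex-minors. \emph{Journal of Combinatorial Theory, Series B} 95, 2005.

\bibitem{OS} S.~Oum and P.~Seymour. Approximating clique-width and branch-width. \emph{Journal of Combinatorial Theory, Series B} 96, 2006.

\bibitem{RS} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{Journal of Combinatorial Theory, Series B} 63, 1995.

\bibitem{Wanke} E.~Wanke. $k$-NLC graphs and polynomial algorithms. \emph{Discrete Applied Mathematics} 54, 1994.

\bibitem{Wlo} M.~W{\l}odarczyk. Losing treewidth in the presence of weights. arXiv:2410.06343, 2024.

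\end{thebibliography}

\end{document}
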